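# Ueda's homomorphisms between affine Yangians as limits of automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ueda constructed homomorphisms from the affine Yangians $Y_{\hbar,\varepsilon}(\widehat{\mathfrak{sl}}_n)$ and $Y_{\hbar,\varepsilon+n\hbar}(\widehat{\mathfrak{sl}}_m)$ to the degreewise completion of $Y_{\hbar,\varepsilon}(\widehat{\mathfrak{sl}}_{n+m})$, and proved that their images commute. We give a short, self-contained proof of these results for all values of the parameters. The partial sums of the series in Ueda's formulas are images of the standard generators under automorphisms. The required relations are therefore inherited from the larger Yangian, and no commutator of two infinite sums has to be expanded.

## 1. Introduction

### 1.1. Definitions

Let $\ell\ge3$, $\hbar,\varepsilon\in\mathbb C$ and $\kappa=\varepsilon+\ell\hbar/2$. Let $(a_{ij})$ be the Cartan matrix of $\widehat{\mathfrak{sl}}_\ell$, and write $\{x,y\}=xy+yx$. The affine Yangian $Y_{\hbar,\varepsilon}(\widehat{\mathfrak{sl}}_\ell)$ has generators $X^\pm_{i,r},H_{i,r}$ with $0\le i<\ell$ and $r=0,1$. Put $\widetilde H_i=H_{i,1}-\frac\hbar2H_{i,0}^2$. The relations are

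$$[H_{i,r},H_{j,r'}]=0,\qquad [H_{i,0},X^\pm_{j,r}]=\pm a_{ij}X^\pm_{j,r},\tag{R1}$$

$$[X^+_{i,r},X^-_{j,r'}]=\delta_{ij}H_{i,r+r'}\qquad(r+r'\le1),\tag{R2}$$

$$[\widetilde H_i,X^\pm_{j,0}]=\pm a_{ij}X^\pm_{j,1},\tag{R3}$$

$$[X^\pm_{i,1},X^\pm_{j,0}]-[X^\pm_{i,0},X^\pm_{j,1}]=\pm a_{ij}\tfrac\hbar2\{X^\pm_{i,0},X^\pm_{j,0}\},\tag{R4}$$

$$(\operatorname{ad}X^\pm_{i,0})^{1-a_{ij}}X^\pm_{j,0}=0\qquad(i\ne j),\tag{R5}$$

with one modification: when $\{i,j\}=\{0,\ell-1\}$, replace $Z_{0,1}$ by $Z_{0,1}-\kappa Z_{0,0}$ for $Z=X^\pm,H$. The modification matters only in (R3) and (R4), where it gives the three exceptional relations of [U2, Definition 2.1]. The algebra is due to Guay [G], and this finite presentation comes from [GNW].

The elements $X^\pm_{i,0},H_{i,0}$ satisfy the relations of $\widehat{\mathfrak{sl}}_\ell$. We use the same notation for an element of $\widehat{\mathfrak{sl}}_\ell$ and its image in the Yangian. Thus $X^+_{i,0}=E_{i,i+1}$ and $X^-_{i,0}=E_{i+1,i}$ for $i\neq0$, while $X^+_{0,0}=E_{\ell,1}t$ and $X^-_{0,0}=E_{1,\ell}t^{-1}$.

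Fix $n,m\ge1$ with $N=n+m\ge4$, and put $Y=Y_{\hbar,\varepsilon}(\widehat{\mathfrak{sl}}_N)$. Grade $Y$ by $\deg X^\pm_{0,r}=\pm1$, with all other generators in degree $0$. Its standard degreewise completion is

$$\widetilde Y=\bigoplus_d\varprojlim_p\,Y_d/I_{d,p},\qquad I_{d,p}=\sum_{r>p}Y_{d-r}Y_r .$$

We say that a sequence *converges* in $\widetilde Y$ if it involves only finitely many degrees and each homogeneous component converges. Limits respect products, because $Y_{d'}I_{d,p}\subset I_{d+d',p}$ and $I_{d,p}Y_{d'}\subset I_{d+d',p+d'}$.

### 1.2. The theorem

Define elements of $\widetilde Y$ by

$$P_{ab}=\hbar\sum_{r\ge1}\sum_{k=n+1}^{N}E_{ak}t^{-r}\,E_{kb}t^{r}\qquad(1\le a,b\le n),$$

$$Q_{ab}=\hbar\sum_{r\ge1}\sum_{k=1}^{n}E_{kb}t^{-r}\,E_{ak}t^{r}\qquad(n<a,b\le N).$$

**Theorem** (Ueda). *Let $\hbar,\varepsilon\in\mathbb C$ be arbitrary.*

**(a)** *If $n\ge3$, there is a unique homomorphism $\Psi_1:Y_{\hbar,\varepsilon}(\widehat{\mathfrak{sl}}_n)\to\widetilde Y$ such that $X^+_{0,0}\mapsto E_{n,1}t$, $X^-_{0,0}\mapsto E_{1,n}t^{-1}$ and, for $1\le i<n$,*

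$$\begin{aligned}
X^\pm_{i,0}&\mapsto X^\pm_{i,0}, & H_{i,1}&\mapsto H_{i,1}-P_{ii}+P_{i+1,i+1},\\
X^+_{i,1}&\mapsto X^+_{i,1}-P_{i,i+1},\qquad & X^-_{i,1}&\mapsto X^-_{i,1}-P_{i+1,i}.
\end{aligned}$$

**(b)** *If $m\ge3$, there is a unique homomorphism $\Psi_2:Y_{\hbar,\varepsilon+n\hbar}(\widehat{\mathfrak{sl}}_m)\to\widetilde Y$ such that $X^+_{0,0}\mapsto E_{N,n+1}t$, $X^-_{0,0}\mapsto E_{n+1,N}t^{-1}$ and, for $1\le i<m$ and $j=n+i$,*

$$\begin{aligned}
X^\pm_{i,0}&\mapsto X^\pm_{j,0}, & H_{i,1}&\mapsto H_{j,1}+Q_{jj}-Q_{j+1,j+1},\\
X^+_{i,1}&\mapsto X^+_{j,1}+Q_{j,j+1},\qquad & X^-_{i,1}&\mapsto X^-_{j,1}+Q_{j+1,j}.
\end{aligned}$$

**(c)** *If $n,m\ge3$, the images of $\Psi_1$ and $\Psi_2$ commute. Hence they induce a homomorphism*

$$Y_{\hbar,\varepsilon}(\widehat{\mathfrak{sl}}_n)\otimes Y_{\hbar,\varepsilon+n\hbar}(\widehat{\mathfrak{sl}}_m)\longrightarrow\widetilde Y.$$

This contains both main theorems of [U2]. Part (b) with $n=1$ is [U2, Theorem 3.1], and part (c) is [U2, Theorem 4.2]. Part (a) with $m=1$ is [U1, Theorem 3.1], which [U2] takes as an input. In [U2] the general maps $\Psi_1,\Psi_2$ are composites of the one-step maps. Their values on generators, listed in [U2, §4], are the ones above.

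### 1.3. Previous proofs

The proofs in [U1, U2] check the defining relations one at a time. The hard step is to show that the images of the elements $\widetilde H_i$ commute. It uses the operators $J(h_i)$ of [GNW], expands commutators of infinite quadratic sums into many infinite cubic sums, and cancels these in groups. A separate calculation of this kind is needed for each of (a), (b) and (c). The recent super version [U3] is also proved through the finite presentation. I know of no other proof of the theorem.

The quantum toroidal analogue was proved earlier by Feigin, Jimbo, Miwa and Mukhin [FJMM], using correlation functions of fused currents. According to [U3, §1], the relations needed for that approach are not available for affine Yangians.

### 1.4. What is new

The contribution of this paper is the proof. We construct two automorphisms $A,B$ of $Y$ such that

$$\Psi_1(X^+_{i,1})=\lim_{k\to\infty}B^k(X^+_{i,1}),\qquad \Psi_2(X^+_{i,1})=\lim_{k\to\infty}A^k(X^+_{n+i,1})\qquad(i\ne0).$$

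Each application of $A$ or $B$ adds one term of Ueda's series. A single identity between $A^n$ and $B^m$ then gives both the parameter $\varepsilon+n\hbar$ and the commutativity. The proof uses only the defining relations and elementary facts about $\mathfrak{sl}_2$ and $\widehat{\mathfrak{sl}}_N$. It needs no operators $J(h_i)$, no cubic identities, no PBW theorem and no result of [U1, U2].

Several ingredients are known, and we reprove what we use. The diagram rotation is due to Guay [G, Lemma 3.5]. The reflections appear in [GNW] and were studied by Kodera [K]; Lemma 2(iv) is a form of the formulas in [K, §3.3]. The words (3) are the standard ones for embedding a product of two extended affine braid groups in a larger one; see for example [GJS]. The idea of taking limits of powers of a translation automorphism appears in the toroidal setting in [FJMM] (see §1.3 there).

## 2. A periodic form of the presentation

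A *node* in an algebra is a tuple $\mathbf Z=(X^+_r,X^-_r,H_r)_{r=0,1}$ of elements. For $c\in\mathbb C$, the *shift* $\mathbf Z[c]$ is obtained by replacing $X^\pm_1$ with $X^\pm_1+cX^\pm_0$ and $H_1$ with $H_1+cH_0$. Homomorphisms act on nodes entrywise.

An *$(\ell,\kappa)$-chain* is a sequence of nodes $(\mathbf Z_i)_{i\in\mathbb Z}$ with two properties.

- **(C1)** The unmodified relations (R1)–(R5) hold whenever $|i-j|\le\ell-2$. Here $a_{ij}=2,-1,0$ according as $|i-j|=0$, $|i-j|=1$ or $|i-j|\ge2$.
- **(C2)** $\mathbf Z_{i+\ell}=\mathbf Z_i[-\kappa]$ for all $i$.

**Lemma 1.** *Let $\kappa=\varepsilon+\ell\hbar/2$. Extend the nodes $\mathbf X_i=(X^+_{i,r},X^-_{i,r},H_{i,r})_{r=0,1}$ of $Y_{\hbar,\varepsilon}(\widehat{\mathfrak{sl}}_\ell)$ to all $i\in\mathbb Z$ by* (C2)*. Then $(\mathbf X_i)$ is an $(\ell,\kappa)$-chain. For any $(\ell,\kappa)$-chain $(\mathbf Z_i)$ in any algebra, $\mathbf X_i\mapsto\mathbf Z_i$ defines a homomorphism.*

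*Proof.* Given (C2), the defining relations are exactly the cases of (C1) with $0\le i,j<\ell$ or $\{i,j\}=\{\ell-1,\ell\}$. This proves the last assertion.

The relations between two nodes are preserved when both nodes are shifted by $c$. Indeed, (R1) and (R2) change by multiples of the same relations with smaller $r,r'$, both sides of (R3) gain $\pm a_{ij}cX^\pm_{j,0}$, and the extra terms in (R4) cancel. If $a_{ij}=0$, each extra term vanishes by itself, so the two nodes may be shifted independently.

We may therefore translate $i$ and $j$ by multiples of $\ell$, simultaneously if $|i-j|\le1$ and independently otherwise. This reduces every case of (C1) to a defining relation. ∎

In any sequence satisfying (C1), relations (R2) and (R3) give

$$H_{i,r}=[X^+_{i,r},X^-_{i,0}],\qquad X^-_{i,1}=-\tfrac12[\widetilde H_i,X^-_{i,0}],\qquad X^+_{i\pm1,1}=-[\widetilde H_i,X^+_{i\pm1,0}].\tag{1}$$

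Consequently:

- **(G)** All entries of such a sequence lie in the algebra generated by the $X^\pm_{i,0}$ $(i\in\mathbb Z)$ and the single element $X^+_{1,1}$.

This gives the uniqueness in (a) and (b).

## 3. Reflections

From now on $\kappa=\varepsilon+N\hbar/2$, and $(\mathbf X_i)_{i\in\mathbb Z}$ is the chain in $Y$. Write

$$e_i=X^+_{i,0},\qquad f_i=X^-_{i,0},\qquad x_i=X^+_{i,1}.$$

Define $E_{ab}$ for all integers $a\not\equiv b\pmod N$ by

$$E_{a+pN,\,b+qN}=E_{ab}t^{q-p}\qquad(1\le a\ne b\le N,\quad p,q\in\mathbb Z).$$

Then $e_i=E_{i,i+1}$ and $f_i=E_{i+1,i}$ for all $i\in\mathbb Z$.

By Lemma 1 and the shift invariance shown in its proof, $Y$ has commuting automorphisms

$$\pi:\mathbf X_i\mapsto\mathbf X_{i+1},\qquad\theta_c:\mathbf X_i\mapsto\mathbf X_i[c].$$

They satisfy $\theta_c\theta_{c'}=\theta_{c+c'}$ and $\pi^N=\theta_{-\kappa}$. Each $\theta_c$ fixes every $E_{ab}$.

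The derivations $\operatorname{ad}e_i$ and $\operatorname{ad}f_i$ are locally nilpotent on $\widehat{\mathfrak{sl}}_N$. Their cubes kill each $\widetilde H_j$, by (R3) and the case $[X^\pm_{i,1},X^\pm_{i,0}]=\pm\hbar(X^\pm_{i,0})^2$ of (R4). Since $\widehat{\mathfrak{sl}}_N$ and the $\widetilde H_j$ generate $Y$, these derivations are locally nilpotent on $Y$.

Let $\eta_i$ be the automorphism that negates $X^\pm_{j,r}$ for $j\equiv i-1,i\pmod N$ and fixes the other generators. Define automorphisms

$$\tau_i=\exp(\operatorname{ad}e_i)\exp(-\operatorname{ad}f_i)\exp(\operatorname{ad}e_i),\qquad s_i=\tau_i\eta_i.$$

We also write $\pi$ for the permutation $a\mapsto a+1$ of $\mathbb Z$, and $s_i$ for the permutation exchanging $i+pN$ and $i+1+pN$ for every $p$. Call $i$ and $j$ *distant* if $2\le|i-j|\le N-2$.

**Lemma 2.**

(i) *$s_{i+N}=s_i$, $\ \pi s_i\pi^{-1}=s_{i+1}$, $\ \theta_cs_i=s_i\theta_c$ and $s_i^2=1$.*

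(ii) *If $i,j$ are distant, then the entries of $\mathbf X_i$ commute with those of $\mathbf X_j$. Moreover $s_i(\mathbf X_j)=\mathbf X_j$ and $s_is_j=s_js_i$.*

(iii) *$w(E_{ab})=E_{w(a),w(b)}$ for $w=\pi$ and for $w=s_i$.*

(iv) *$s_{i+1}(x_i)=s_i(x_{i+1})-\frac\hbar2\{e_i,e_{i+1}\}$.*

*Proof.* (i) The first three identities are immediate from the definitions. The involution $\eta_i$ negates $e_i$ and $f_i$, so $\eta_i\tau_i\eta_i=\tau_i^{-1}$. Hence $s_i^2=1$.

(ii) By (C1), the elements $e_i,f_i,\widetilde H_i$ commute with $e_j,f_j,\widetilde H_j$. These triples generate the entries of the two nodes, which proves the first claim. It follows that $\tau_i$ fixes $\mathbf X_j$, and $\eta_i$ does so by definition. Hence $\tau_i$ and $\eta_i$ commute with $\tau_j$. The same holds with $i,j$ exchanged, and $\eta_i\eta_j=\eta_j\eta_i$.

(iii) This is a computation in $\widehat{\mathfrak{sl}}_N$. Both automorphisms permute the real root spaces, so we may work modulo the centre. Identify $E_{ab}$ with the periodic $\mathbb Z\times\mathbb Z$ matrix having entries $1$ at the positions $(a+pN,b+pN)$. Then $\pi$ shifts both indices by $1$. The map $s_i$ is conjugation by the periodic matrix that is the identity except for the block

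$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}-1&0\\0&1\end{pmatrix}=\begin{pmatrix}0&1\\1&0\end{pmatrix}$$

in positions $i,i+1$ and their translates.

(iv) For $j=i\pm1$ we have $[f_i,x_j]=0$ and $[H_{i,0},x_j]=-x_j$. Thus $x_j$ is a lowest weight vector of weight $-1$ in an integrable $\mathfrak{sl}_2$-module, and so $\tau_i(x_j)=[e_i,x_j]$. Since $\eta_i(x_{i+1})=x_{i+1}$ and $\eta_{i+1}(x_i)=-x_i$, we get

$$s_i(x_{i+1})=[e_i,x_{i+1}],\qquad s_{i+1}(x_i)=[x_i,e_{i+1}].$$

The claim is now relation (R4). ∎

Applying $s_i$, respectively $s_{i+1}$, to (iv) gives

$$\begin{aligned}
s_is_{i+1}(x_i)&=x_{i+1}-\tfrac\hbar2\{E_{i+1,i},E_{i,i+2}\},\\
s_{i+1}s_i(x_{i+1})&=x_i+\tfrac\hbar2\{E_{i,i+2},E_{i+2,i+1}\}.
\end{aligned}\tag{2}$$

## 4. Two partial rotations

Call an integer *red* if it is congruent modulo $N$ to one of $1,\dots,n$, and *blue* otherwise. Call $E_{ab}$ red if $a,b$ are both red, and blue if both are blue. Put

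$$\alpha=s_Ns_{N-1}\cdots s_{n+1}\,\pi,\qquad\beta=s_0s_1\cdots s_{n-1}\,\pi^{-1}.\tag{3}$$

As a permutation of $\mathbb Z$, $\alpha$ sends each red integer to the next red integer and fixes the blue ones. Likewise, $\beta$ sends each blue integer to the previous blue integer and fixes the red ones. By Lemma 2(iii), this describes their action on the $E_{ab}$. Set

$$A=\theta_{-\hbar/2}\,\alpha,\qquad B=\theta_{-\hbar/2}\,\beta.$$

**Lemma 3.**

(i) *$\alpha(\mathbf X_i)=\mathbf X_{i+1}$ for $1\le i\le n-2$, and $\beta(\mathbf X_{j+1})=\mathbf X_j$ for $n+1\le j\le N-2$.*

(ii) *For $1\le i<n$ and $n<j<N$,*

$$\lim_{k\to\infty}B^k(x_i)=x_i-P_{i,i+1},\qquad\lim_{k\to\infty}A^k(x_j)=x_j+Q_{j,j+1}.$$

(iii) *$\alpha^n=\beta^m\theta_{-\kappa}$.*

*Proof.* (i) The index $i+1$ is distant from $n+1,\dots,N$, and $j$ is distant from $0,\dots,n-1$. Apply Lemma 2(ii).

(ii) Drop the reflections with distant indices, which act trivially, and use (2):

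$$\begin{aligned}
\beta(x_i)&=(s_0\cdots s_{i-2})\,s_{i-1}s_i(x_{i-1})\\
&=(s_0\cdots s_{i-2})\bigl(x_i-\tfrac\hbar2\{E_{i,i-1},E_{i-1,i+1}\}\bigr)=x_i-\tfrac\hbar2\{E_{i,0},E_{0,i+1}\},\\[4pt]
\alpha(x_j)&=(s_N\cdots s_{j+2})\,s_{j+1}s_j(x_{j+1})\\
&=(s_N\cdots s_{j+2})\bigl(x_j+\tfrac\hbar2\{E_{j,j+2},E_{j+2,j+1}\}\bigr)=x_j+\tfrac\hbar2\{E_{j,N+1},E_{N+1,j+1}\}.
\end{aligned}$$

The products in parentheses are empty when $i=1$ or $j=N-1$, respectively. Since $[E_{i,0},E_{0,i+1}]=e_i$ and $[E_{j,N+1},E_{N+1,j+1}]=e_j$, we obtain

$$B(x_i)=x_i-\hbar E_{i,0}E_{0,i+1},\qquad A(x_j)=x_j+\hbar E_{N+1,j+1}E_{j,N+1}.$$

Iterating gives

$$B^k(x_i)=x_i-\hbar\sum_bE_{i,b}E_{b,i+1},\qquad A^k(x_j)=x_j+\hbar\sum_aE_{a,j+1}E_{j,a}.\tag{4}$$

Here $b$ runs over the $k$ largest blue integers $\le0$, and $a$ runs over the $k$ smallest red integers $>N$.

The blue integers $\le0$ are the numbers $u-rN$ with $n<u\le N$ and $r\ge1$. The red integers $>N$ are the numbers $u+rN$ with $1\le u\le n$ and $r\ge1$. So the sums in (4), with their factor $\hbar$, are partial sums of $P_{i,i+1}$ and $Q_{j,j+1}$.

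(iii) Write $\alpha=s_0s_{-1}\cdots s_{1-m}\pi$ and move all powers of $\pi$ to the right:

$$\alpha^n=\Bigl(\prod_{p=0}^{n-1}\prod_{q=0}^{m-1}s_{p-q}\Bigr)\pi^n,\qquad\beta^m=\Bigl(\prod_{q=0}^{m-1}\prod_{p=0}^{n-1}s_{p-q}\Bigr)\pi^{-m}.$$

The two products read the same $n\times m$ array, by rows and by columns. Two factors occur in different orders only if their labels are $(p,q)$ and $(p',q')$ with $p<p'$ and $q>q'$. Their indices then differ by $(p'-p)+(q-q')$, which lies between $2$ and $N-2$, so they commute. The two products are therefore equal, and $\alpha^n=\beta^m\pi^N=\beta^m\theta_{-\kappa}$. ∎

Put

$$\kappa_1=\varepsilon+\frac{n\hbar}2,\qquad\kappa_2=(\varepsilon+n\hbar)+\frac{m\hbar}2.$$

These are the constants that Lemma 1 attaches to $Y_{\hbar,\varepsilon}(\widehat{\mathfrak{sl}}_n)$ and $Y_{\hbar,\varepsilon+n\hbar}(\widehat{\mathfrak{sl}}_m)$. Since $\kappa_1=\kappa-m\hbar/2$ and $\kappa_2=\kappa+n\hbar/2$, Lemma 3(iii) has the three equivalent forms

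$$\alpha^n=B^m\theta_{-\kappa_1},\qquad\beta^{-m}=A^{-n}\theta_{-\kappa_2},\qquad A^n=B^m\theta_{-\varepsilon-n\hbar}.\tag{5}$$

## 5. Proof of the theorem

### Parts (a) and (b)

We treat both parts at once, using the following data.

| | $\ell$ | $\kappa'$ | $\mathbf U_1$ | $\rho$ | $\sigma$ |
|---|---|---|---|---|---|
| (a) | $n$ | $\kappa_1$ | $\mathbf X_1$ | $\alpha$ | $B^m$ |
| (b) | $m$ | $\kappa_2$ | $\mathbf X_{n+1}$ | $\beta^{-1}$ | $A^n$ |

Define nodes in $Y$ by $\mathbf U_i=\rho^{i-1}(\mathbf U_1)$ for $i\in\mathbb Z$.

*The relations.* By Lemma 3(i), the nodes $\mathbf U_1,\dots,\mathbf U_{\ell-1}$ are $\mathbf X_1,\dots,\mathbf X_{n-1}$ in case (a), and $\mathbf X_{n+1},\dots,\mathbf X_{N-1}$ in case (b). So they satisfy (R1)–(R5). Any $\ell-1$ consecutive nodes $\mathbf U_i$ are the images of these under a power of $\rho$. Hence $(\mathbf U_i)$ satisfies (C1).

By (5), $\rho^\ell=\sigma^{\pm1}\theta_{-\kappa'}$, with the sign $+$ in case (a) and $-$ in case (b). Also $\theta_c(\mathbf U_i)=\mathbf U_i[c]$, because $\theta_c$ commutes with $\rho$. Therefore

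$$\mathbf U_{i+\ell}=\sigma^{\pm1}(\mathbf U_i)[-\kappa'].\tag{6}$$

This is (C2) up to the automorphism $\sigma$, which we now remove by taking a limit.

*The limit.* Let $C$ be the set of $y\in Y$ for which $\sigma^k(y)$ converges in $\widetilde Y$ as $k\to\infty$. It is a subalgebra stable under $\sigma^{\pm1}$. The map

$$L:C\to\widetilde Y,\qquad L(y)=\lim_{k\to\infty}\sigma^k(y),$$

is a homomorphism satisfying $L\circ\sigma^{\pm1}=L$.

The entries $X^\pm_0$ of each $\mathbf U_i$ are red elements $E_{ab}$ in case (a), and blue ones in case (b). So $\sigma$ fixes them, and they lie in $C$. The entry $X^+_1$ of $\mathbf U_1$ lies in $C$ by Lemma 3(ii). By (G), all entries of all the $\mathbf U_i$ lie in $C$.

The sequence $(L(\mathbf U_i))$ inherits (C1), and it satisfies (C2) by (6). It is thus an $(\ell,\kappa')$-chain in $\widetilde Y$. By Lemma 1 it defines a homomorphism $\Psi_1$ in case (a), and $\Psi_2$ in case (b), with the source stated in the theorem.

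*The formulas.* The images of $X^\pm_{i,0}$ for $i\ne0$ are as stated. The image of $X^+_{0,0}$ is

$$\alpha^{-1}(E_{1,2})=E_{n-N,1}=E_{n,1}t\ \text{ in case (a)},\qquad\beta(E_{n+1,n+2})=E_{0,n+1}=E_{N,n+1}t\ \text{ in case (b)}.$$

Exchanging the two periodic indices gives the image of $X^-_{0,0}$. Lemma 3(ii) gives the image of $X^+_{i,1}$ for $i\ne0$.

Finally, let $M=P$ and $1\le i<n$, or let $M=Q$ and $n<i<N$. The Leibniz rule gives $[M_{ab},f_i]=\delta_{b,i+1}M_{ai}-\delta_{ai}M_{i+1,b}$. Hence

$$[M_{i,i+1},f_i]=M_{ii}-M_{i+1,i+1},\qquad-\tfrac12[M_{ii}-M_{i+1,i+1},f_i]=M_{i+1,i}.$$

By (1), these give the stated images of $H_{i,1}$ and $X^-_{i,1}$. This proves (a) and (b). ∎

### Part (c)

By (G), the image of $\Psi_1$ is generated by

$$y_1=\lim_kB^k(x_1)\quad\text{and the red elements }\ \alpha^p(e_1),\ \alpha^p(f_1)\quad(p\in\mathbb Z).$$

The image of $\Psi_2$ is generated by

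$$y_2=\lim_kA^k(x_{n+1})\quad\text{and the blue elements }\ \beta^p(e_{n+1}),\ \beta^p(f_{n+1})\quad(p\in\mathbb Z).$$

Red elements $E_{ab}$ commute with blue ones. For the other pairs we use that $1$ and $n+1$ are distant, so the entries of $\mathbf X_1$ commute with those of $\mathbf X_{n+1}$.

Let $g$ be $e_{n+1}$ or $f_{n+1}$. The permutation $\beta^m$ subtracts $N$ from every blue integer, so $B^m$ fixes every blue $E_{ab}$. Thus

$$[y_1,\beta^p(g)]=\lim_{k\to\infty}B^{mk+p}\bigl([x_1,g]\bigr)=0.$$

Now let $g$ be $e_1$ or $f_1$. The permutation $\alpha^n$ adds $N$ to every red integer, so $A^n$ fixes every red $E_{ab}$. Thus

$$[\alpha^p(g),y_2]=\lim_{k\to\infty}A^{nk+p}\bigl([g,x_{n+1}]\bigr)=0.$$

Finally, the last identity in (5) gives

$$[y_1,y_2]=\lim_{k\to\infty}\bigl[B^{mk}(x_1),A^{nk}(x_{n+1})\bigr]=\lim_{k\to\infty}B^{mk}\bigl([x_1,\;x_{n+1}-k(\varepsilon+n\hbar)e_{n+1}]\bigr)=0.$$

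This proves (c). ∎

**Remark.** The construction also gives the images at the affine node. For example, let $n=1$. Then $A$ commutes with $\beta$ by (5), and $\beta(x_2)=s_0(x_1)=[e_0,x_1]$. Applying $\beta$ to (4) gives

$$\Psi_2(X^+_{0,1})=\lim_k\beta A^k(x_2)=[X^+_{0,0},X^+_{1,1}]+\hbar\sum_{r\ge1}E_{1,2}t^{-r}\,E_{N,1}t^{r+1}.$$

This agrees with the corollary to Theorem 3.1 in [U2].
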